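\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Frames of translates: a short proof]{Unconditional Schauder frames of translates in~$L_p(\R^d)$: a short proof of a theorem of Berasategui and Carando}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berasategui and Carando proved that, for $1<p\le 2$, a subspace of $L_p(\R^d)$ which has an unconditional Schauder frame of translates of finitely many functions with seminormalized coordinate functionals is proper and isomorphic to $\ell_p$. They also proved that, for $2<p<+\infty$, the whole space has such a frame, with one generator and with translations taken from any given unbounded sequence. We give short proofs of both statements. For $p\le2$, we average a single inequality over signs, once in each of its two variables. For $p>2$, we write down seminormalized functionals whose frame operator is within $5/6$ of the identity.
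\end{abstract}

\maketitle

\section{Introduction.}

This note is about unconditional expansions in $L_p(\R^d)$ in terms of the \emph{translates}
$$
(T_\lambda f)(x)=f(x-\lambda),\qquad \lambda\in\R^d,
$$
of one or finitely many functions. The translates of a function never form an unconditional basis of $L_p(\R)$ \cite{OZ,OSSZ,FOSZ}, although conditional bases of translates have recently been found for $p\ge 2$ \cite{FLT}. If the expansions are not required to be unique, unconditionality becomes possible.

\begin{theorem}\cite[Theorem 3.2]{FOSZ}\label{thm:FOSZ}
For $2<p<+\infty$ and any unbounded $\{\lambda_i\}_{i\in\N}\subseteq\R^d$, the space $L_p(\R^d)$ has an unconditional Schauder frame of the form $\{T_{\lambda_i}f,f_i'\}_{i\in\N}$.
\end{theorem}

Problem 6.3 of \cite{FOSZ} asks about such frames, for $1<p<+\infty$, in which the functionals are \emph{seminormalized}, that is, $0<\inf_i\|f_i'\|\le\sup_i\|f_i'\|<+\infty$. Berasategui and Carando obtained the following dichotomy.

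\begin{theorem}\cite[Theorems 4.1 and 4.3, Corollary 4.6]{BC}\label{thm:BC}
\begin{enumerate}[label=\rm(\alph*)]
\item If $2<p<+\infty$, every unbounded sequence in $\R^d$ has a subsequence $\{\lambda_{m_i}\}_{i\in\N}$ for which $L_p(\R^d)$ has an unconditional Schauder frame $\{T_{\lambda_{m_i}}f,F_i'\}_{i\in\N}$ with seminormalized functionals.
\item If $1<p\le2$ and a subspace $X\subseteq L_p(\R^d)$ has an unconditional Schauder frame of translates of finitely many functions with seminormalized functionals, then $X$ is isomorphic to $\ell_p$ and $X\ne L_p(\R^d)$.
\end{enumerate}
\end{theorem}

Lev and Tselishchev later showed that the last conclusion needs no hypothesis on the functionals.

\begin{theorem}\cite[Theorem 1.1 and Section 4.1]{LT1}\label{thm:LT}
For $1\le p\le 2$, the space $L_p(\R^d)$ has no unconditional Schauder frame of translates of finitely many functions.
\end{theorem}

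Our purpose is to give a short proof of Theorem \ref{thm:BC}, in the detailed form that it has in \cite{BC}. The proof also yields Theorems \ref{thm:FOSZ} and \ref{thm:LT}.

In \cite{BC}, part (a) is built on top of the proof of Theorem \ref{thm:FOSZ}. One derives an upper $\ell_2$-estimate from Orlicz's theorem, and then corrects the functionals by means of a general perturbation lemma and a complemented copy of $\ell_2$. We keep the generator of \cite{FOSZ}, with different weights, and replace all of these stages by one estimate, which uses Bessel's inequality and disjointness of supports. Each of our functionals is a Rademacher function plus a small multiple of a Haar functional. Weighted sums of this form appear in \cite[Section 3]{LT2} as the \emph{vectors} of a frame for $L_p[0,1]$, and the idea of adding a seminormalized sequence to the functionals is from \cite[Lemma 2.4]{BC}.

The proof of (b) in \cite{BC} goes through the dual frame, by the Bessaga--Pe{\l}czy\'nski theorem. It then uses Orlicz's theorem and a density theorem from \cite{LL} to split the translations into uniformly separated families, to which a variant of a lemma of Johnson and Odell \cite{JO} applies. We need neither the dual frame, nor those three theorems, nor any separation of the translations. From \cite{LT1} we take the idea of grouping the translations in small cubes. There it is combined with cotype~$2$ to bound the coefficients in $\ell_2(\ell_1)$; one then shows that the operator associated with each cube is compact, and that the restricted partial sums converge in operator norm. Here a direct test gives the stronger bound in $\ell_p(\ell_1)$, which serves for both conclusions of (b). In place of the analysis of those operators, we observe that the elements of $X$ inherit, locally, the modulus of continuity of the generators.

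Section \ref{sec:prelim} fixes the notation and states the two classical theorems on which we rely. Section \ref{sec:estimates} contains the two averaging arguments. We prove (a) in Section \ref{sec:big} and (b) in Section \ref{sec:small}. The remaining sections are not needed for Theorem \ref{thm:BC}: in Section~\ref{sec:one} we remove a hypothesis from the result of \cite{BC} for $p=1$, and in Section \ref{sec:question} we answer a question from that paper.

\section{Preliminaries.}\label{sec:prelim}

Scalars are real or complex. As in \cite{BC}, subspaces are closed and infinite-dimensional. For $1\le p<+\infty$ and $\frac1p+\frac1{p'}=1$, the dual of $L_p(\R^d)$ is identified with $L_{p'}(\R^d)$ through $\langle g,h\rangle=\int gh$.

A sequence $\{f_i,f_i'\}_{i\in\N}\subseteq X\times X'$ is an \emph{unconditional approximate Schauder frame} for $X$ if the series
$$
S(g)=\sum_{i=1}^\infty f_i'(g)f_i
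$$
converges unconditionally for all $g\in X$ and the \emph{frame operator} $S$ is an isomorphism of $X$ onto itself. It is an \emph{unconditional Schauder frame} if $S=I$. Writing $g=S(S^{-1}g)$, we see as in \cite[Lemma 3.1]{FOSZ} that
\begin{equation}\label{eq:exact}
\{f_i,\ f_i'\circ S^{-1}\}_{i\in\N}
\end{equation}
is always an unconditional Schauder frame. Its functionals are seminormalized if the $f_i'$ are.

We denote by $\E$ the average over all choices of finitely many signs $\varepsilon_n=\pm1$. For scalars $z_n$, any index $m$ and $1\le p\le2$,
\begin{equation}\label{eq:signs}
|z_m|\le \E\Big|\sum_n\varepsilon_nz_n\Big|,
\qquad
\E\Big|\sum_n\varepsilon_nz_n\Big|^p\le\Big(\sum_n|z_n|^2\Big)^{p/2}\le\sum_n|z_n|^p.
\end{equation}
The first estimate holds because $z_m=\E(\varepsilon_m\sum_n\varepsilon_nz_n)$, and the second one by H\"older's inequality and orthogonality.

Let $Q=[0,1)^d$, and let $\rho_m(x)=\operatorname{sgn}(\sin 2^m\pi x_1)\,\chi_Q(x)$ for $m\in\N$. These Rademacher functions have norm one in every $L_r(\R^d)$ and are orthonormal in $L_2(Q)$. So, for $p\ge2$ and $g\in L_p(\R^d)$,
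\begin{equation}\label{eq:bessel}
\Big(\sum_m|\langle g,\rho_m\rangle|^p\Big)^{1/p}\le\Big(\sum_m|\langle g,\rho_m\rangle|^2\Big)^{1/2}\le\|g\|_{L_2(Q)}\le\|g\|_p.
\end{equation}

We use two classical theorems, both of which are also used in \cite{BC}.
\begin{itemize}
\item (Paley, Marcinkiewicz; see \cite[Theorem 2.c.5]{LTz}.) The Haar system is an unconditional basis of $L_p[0,1]$ for $1<p<+\infty$. Now $L_p(\R^d)$ is the $\ell_p$-sum of the spaces $L_p(n+Q)$, $n\in\Z^d$, which are isometric to $L_p[0,1]$. Hence it has a normalized unconditional basis $\{h_k\}_{k\in\N}$ such that each $h_k$ vanishes outside one of the cubes $n+Q$. We call its coordinate functionals~$h_k'$.
\item (Pe{\l}czy\'nski; see \cite[Theorem 2.a.3]{LTz}.) For $1\le p<+\infty$, an infinite-dimensional complemented subspace of $\ell_p$ is isomorphic to $\ell_p$.
\end{itemize}

\section{Unconditional Schauder frames of translates: two estimates.}\label{sec:estimates}

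In this section, $1\le p\le2$ and $\{f_i,f_i'\}_{i\in\N}$ is an unconditional approximate Schauder frame \emph{of translates} for $X\subseteq L_p(\R^d)$. This means that there are nonzero generators $g_1,\dots,g_{k_0}\in L_p(\R^d)$, points $\lambda_i\in\R^d$ and a partition $\N=\Delta_1\cup\dots\cup\Delta_{k_0}$ with $f_i=T_{\lambda_i}g_k$ for $i\in\Delta_k$. The points may repeat or accumulate.

By the uniform boundedness principle, the operators $g\mapsto\sum_{i\le n}c_if_i'(g)f_i$, with $n\in\N$ and $|c_i|\le1$, have norms bounded by a constant $K$. Pairing with $h$ and choosing the $c_i$ so that all terms are nonnegative, we get
\begin{equation}\label{eq:main}
\sum_{i=1}^\infty|f_i'(g)|\,|\langle f_i,h\rangle|\le K\|g\|_p\|h\|_{p'}
\qquad\text{for } g\in X,\ h\in L_{p'}(\R^d).
\end{equation}
We apply this inequality first to a random $h$ and then to a random $g$. Averaging over signs in order to isolate a diagonal is a classical device; compare \cite[Section 3, Lemma 2]{JO} and \cite[Lemma 3.7]{BC}.

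\begin{lemma}\label{lem:analysis}
Fix $1\le k\le k_0$. There are $\delta,C>0$ such that the sets $A_n=\{i\in\Delta_k:\lambda_i\in\delta n+\delta Q\}$, $n\in\Z^d$, which partition $\Delta_k$, satisfy
\begin{equation}\label{eq:analysis}
\sum_{n\in\Z^d}b_n\sum_{i\in A_n}|f_i'(g)|\le C\|g\|_p\|b\|_{\ell_{p'}}
\end{equation}
for all $g\in X$ and all nonnegative $b=(b_n)\in\ell_{p'}(\Z^d)$. Consequently, $\Psi(g)=(f_i'(g))_{i\in\N}$ defines a bounded operator $\Psi:X\to\ell_p$.
\end{lemma}

\begin{proof}
Take a bounded measurable set $B$ with $\int_Bg_k\ne0$. By continuity of translations, there are $c,\delta>0$ such that $|\int_BT_tg_k|\ge c$ for all $t\in\delta Q$. Thus $|\langle f_i,\chi_{B+\delta n}\rangle|\ge c$ for $i\in A_n$. We may assume that $b$ is finitely supported. Let
$$
h=\sum_n\varepsilon_nb_n\chi_{B+\delta n}.
$$
Since $B$ is bounded, there is $M$ such that each point lies in at most $M$ of the sets $B+\delta n$. Hence $\|h\|_{p'}\le M|B|^{1/p'}\|b\|_{\ell_{p'}}$ for all signs. By \eqref{eq:signs}, $\E|\langle f_i,h\rangle|\ge cb_n$ for $i\in A_n$, so averaging \eqref{eq:main} gives \eqref{eq:analysis}.

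Taking the supremum over $\|b\|_{\ell_{p'}}\le1$, we obtain
$$
\sum_{i\in\Delta_k}|f_i'(g)|^p\le\sum_n\Big(\sum_{i\in A_n}|f_i'(g)|\Big)^p\le C^p\|g\|_p^p,
$$
and the last assertion follows by summing over $k$.
\end{proof}

\begin{lemma}\label{lem:synthesis}
If $\|f_i'\|>c>0$ for all $i$, then $\|\sum_ia_if_i\|_p\le Kc^{-1}\|a\|_{\ell_p}$ for every finitely supported scalar sequence $a=(a_i)$.
\end{lemma}

\begin{proof}
Take unit vectors $x_i\in X$ with $|f_i'(x_i)|\ge c$, and let $g=\sum_j\varepsilon_ja_jx_j$. The first estimate in \eqref{eq:signs} gives $\E|f_i'(g)|\ge c|a_i|$. The second one, integrated over $\R^d$, gives $\E\|g\|_p\le(\E\|g\|_p^p)^{1/p}\le\|a\|_{\ell_p}$. So, by \eqref{eq:main}, every $h\in L_{p'}(\R^d)$ satisfies
\[
c\,\Big|\Big\langle\sum_ia_if_i,h\Big\rangle\Big|\le\E\sum_i|f_i'(g)|\,|\langle f_i,h\rangle|\le K\|a\|_{\ell_p}\|h\|_{p'}.\qedhere
\]
\end{proof}

\section{Existence and nonexistence of frames of translates in $L_p(\R^d)$.}

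\subsection{The case $2<p<+\infty$.}\label{sec:big}

We begin with Theorem \ref{thm:BC}(a). Assigning the zero functional to the unused indices, one recovers Theorem \ref{thm:FOSZ}.

\begin{theorem}\label{thm:big}
Let $2<p<+\infty$. Given an unbounded sequence $\{\lambda_i\}_{i\in\N}\subseteq\R^d$, one can find $m_1<m_2<\cdots$, $f\in L_p(\R^d)$ and seminormalized $\{F_i'\}_{i\in\N}\subseteq L_{p'}(\R^d)$ which make $\{T_{\lambda_{m_i}}f,F_i'\}_{i\in\N}$ an unconditional Schauder frame for $L_p(\R^d)$.
\end{theorem}

\begin{proof}
\textbf{(a)} \emph{A frame with small terms.} As $p>2$, we can choose $N_k\in\N$ with $\sum_k4^{kp}\|h_k'\|^pN_k^{1-p/2}\le2^{-p}$. Form a sequence $\{u_i,u_i'\}_{i\in\N}$ by listing, for $k=1,2,\dots$, the pair
$$
\big(4^{-k}N_k^{-1/2}h_k,\ \ 4^kN_k^{-1/2}h_k'\big)
$$
exactly $N_k$ times. Then
\begin{equation}\label{eq:small}
\Big(\sum_i\|u_i\|_p^2\Big)^{1/2}\le\frac13,\qquad\Big(\sum_i\|u_i'\|^p\Big)^{1/p}\le\frac12.
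\end{equation}
The series $\sum_iu_i'(g)u_i$ is the basis expansion of $g$ with its $k$-th term cut into $N_k$ equal parts. It converges unconditionally to $g$, because a finite sum of its terms with large indices has the form $\sum_k\theta_kh_k'(g)h_k$, with $0\le\theta_k\le1$ and only large $k$.

\smallskip
\textbf{(b)} \emph{The generator.} Let $Q_j$ be the integer translate of $Q$ outside which $u_j$ vanishes, and let $R_n=\sup\{|x|:x\in Q_1\cup\dots\cup Q_n\}$. Put $\mu_0=0$ and choose a subsequence $\mu_n=\lambda_{m_n}$ with
$$
|\mu_n|>3|\mu_{n-1}|+2R_n\qquad\text{for all }n\in\N.
$$
We claim that the cubes $Q_j+\mu_i-\mu_j$, $i\ne j$, are pairwise disjoint. If those given by two different pairs $(i,j)$ and $(k,l)$ meet, then
$$
w=\mu_i-\mu_j-\mu_k+\mu_l\in Q_l-Q_j.
$$
Cancel the terms having equal indices and opposite signs, and let $n$ be the largest index that survives. If $j=l$, then $i$ and $k$ survive, and $|w|\le\diam Q\le2R_n$. If $j\ne l$, then $j$ and $l$ survive, so $j,l\le n$ and again $|w|\le2R_n$. But $|w|\ge|\mu_n|-3|\mu_{n-1}|>2R_n$, which proves the claim.

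Any two of the cubes $Q_j-\mu_j$ are disjoint as well, as we see by translating both by a third $\mu_i$. By \eqref{eq:small} and $p>2$, it follows that $f=\sum_jT_{-\mu_j}u_j$ belongs to $L_p(\R^d)$, and
$$
T_{\mu_i}f=u_i+v_i,\qquad\text{where }\ v_i=\sum_{j\ne i}T_{\mu_i-\mu_j}u_j,\quad\|v_i\|_p\le\frac13.
$$
By the claim, the functions $v_i$ are disjointly supported.

\smallskip
\textbf{(c)} \emph{The functionals.} Let $f_i'=u_i'+\rho_i$. By \eqref{eq:small} and \eqref{eq:bessel}, we have $\frac12\le\|f_i'\|\le\frac32$ and $(\sum_i|f_i'(g)|^p)^{1/p}\le\frac32\|g\|_p$ for $g\in L_p(\R^d)$. Term by term,
$$
\sum_if_i'(g)T_{\mu_i}f=\sum_iu_i'(g)u_i+\sum_i\langle g,\rho_i\rangle u_i+\sum_if_i'(g)v_i.
$$
The first series on the right converges unconditionally to $g$. By the Cauchy--Schwarz inequality, \eqref{eq:bessel} and \eqref{eq:small}, the second converges absolutely and its sum has norm at most $\frac13\|g\|_p$. The third has disjointly supported terms with $p$-summable norms, so it converges unconditionally, and its sum has norm at most $\frac13\cdot\frac32\|g\|_p$. Thus the series on the left converges unconditionally and defines an operator $S$ with $\|S-I\|\le\frac56$. So $S$ is invertible and, by \eqref{eq:exact}, we can take $F_i'=f_i'\circ S^{-1}$.
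\end{proof}

\subsection{The case $1<p\le2$.}\label{sec:small}

The next two theorems together give Theorem \ref{thm:BC}(b). We allow $p=1$, since this requires no change in the proofs. The first theorem contains \cite[Corollary 4.6]{BC} and Theorem \ref{thm:LT}. Compactness of restrictions was introduced in this subject in \cite{OSSZ}, and is proved in the present generality in \cite[Section 4]{LT1}.

\begin{theorem}\label{thm:proper}
Let $1\le p\le2$, and let $X\subseteq L_p(\R^d)$ have an unconditional approximate Schauder frame of translates of $g_1,\dots,g_{k_0}$. Put $\omega(t)=\max_k\|T_tg_k-g_k\|_p$. For each bounded measurable $D\subseteq\R^d$ there is $C_D>0$ such that
\begin{equation}\label{eq:modulus}
\|T_tg-g\|_{L_p(D)}\le C_D\,\omega(t)\|g\|_p\qquad\text{for }g\in X,\ t\in\R^d.
\end{equation}
Hence $X\ne L_p(\R^d)$, and the restriction operator $R_D:X\to L_p(D)$ is compact.
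\end{theorem}

\begin{proof}
By \eqref{eq:exact}, we may assume that the frame operator is the identity. Since translations commute,
$$
\|T_tg-g\|_{L_p(D)}\le\sum_{k=1}^{k_0}\sum_{i\in\Delta_k}|f_i'(g)|\,\big\|T_{\lambda_i}(T_tg_k-g_k)\big\|_{L_p(D)}.
$$
Fix $k$, take $\delta$, $C$ and $A_n$ from Lemma \ref{lem:analysis}, and let $U$ be a ball containing $D-\delta Q$. For $i\in A_n$, the last norm is at most $b_n=\|T_tg_k-g_k\|_{L_p(U-\delta n)}$. Each point lies in at most $M$ of the balls $U-\delta n$, for some $M=M(U,\delta)$. Since $p'\ge p$,
$$
\|b\|_{\ell_{p'}}\le\|b\|_{\ell_p}\le M^{1/p}\omega(t).
$$
By \eqref{eq:analysis}, the sum over $\Delta_k$ is at most $CM^{1/p}\omega(t)\|g\|_p$. This proves \eqref{eq:modulus}.

For $t_m=(2^{-m},0,\dots,0)$ we have $|T_{t_m}\rho_m-\rho_m|\ge1$ almost everywhere on $Q$, while $\omega(t_m)\to0$. So $\rho_m\notin X$ for large $m$.

Finally, let $\varphi_\eta\ge0$ be smooth, with integral one and support in $\{|t|\le\eta\}$. The operator $g\mapsto(\varphi_\eta*g)|_D$ from $X$ to $L_p(D)$ is compact by the Arzel\`a--Ascoli theorem. By \eqref{eq:modulus}, its distance to $R_D$ is at most $C_D\sup_{|t|\le\eta}\omega(t)$, which tends to zero with~$\eta$.
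\end{proof}

The second theorem is \cite[Theorem 4.3]{BC}.

\begin{theorem}\label{thm:lp}
Let $1\le p\le2$, and let $\{f_i,f_i'\}_{i\in\N}$ be an unconditional approximate Schauder frame of translates for $X\subseteq L_p(\R^d)$. Each of these conditions implies the other:
\begin{enumerate}[label=\rm(\roman*)]
\item $\{f_i,F_i'\}_{i\in\N}$ is an unconditional Schauder frame for $X$ for some seminormalized $\{F_i'\}_{i\in\N}\subseteq X'$;
\item for some $M_0>0$ and all finitely supported $a$, $\|\sum_ia_if_i\|_p\le M_0\|a\|_{\ell_p}$.
\end{enumerate}
When they hold, $\Psi(g)=(f_i'(g))_{i\in\N}$ maps $X$ isomorphically onto a complemented subspace of $\ell_p$, and $X$ is isomorphic to $\ell_p$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:synthesis}, applied to $\{f_i,F_i'\}_{i\in\N}$, shows that (i) implies (ii).

Assume (ii). Then $\Phi(a)=\sum_ia_if_i$ converges unconditionally for $a\in\ell_p$ and defines a bounded operator $\Phi:\ell_p\to X$. By Lemma \ref{lem:analysis}, $\Psi$ is bounded, and $\Phi\Psi$ is the frame operator $S$. Therefore $S^{-1}\Phi$ is a left inverse of $\Psi$, and $\Psi S^{-1}\Phi$ is a projection of $\ell_p$ onto $\Psi(X)$. By Pe{\l}czy\'nski's theorem, there is an isomorphism $J$ of $X$ onto $\ell_p$.

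It remains to deduce (i), which we do by a variant of \cite[Lemma 2.4]{BC}. The functionals $e_i'(g)=(Jg)_i$ are seminormalized. Fix $\eta>0$ with $\eta\|\Phi\|\|J\|<\|S^{-1}\|^{-1}$. By the triangle inequality, for each $i$ we can choose the sign in $G_i'=f_i'\pm\eta e_i'$ so that $\|G_i'\|\ge\eta\|e_i'\|$. As $\|f_i'\|\le\|\Psi\|$, the $G_i'$ are seminormalized. The series $\sum_iG_i'(g)f_i$ has coefficients in $\ell_p$, so it converges unconditionally. It defines an operator within $\eta\|\Phi\|\|J\|$ of $S$, which is therefore invertible. Now \eqref{eq:exact} gives (i).
\end{proof}

The proof of Theorem \ref{thm:BC} is now complete.

\subsection{The case $p=1$.}\label{sec:one}

For $p=1$, condition (ii) of Theorem \ref{thm:lp} is the triangle inequality. So every subspace of $L_1(\R^d)$ with an unconditional approximate Schauder frame of translates is isomorphic to $\ell_1$. In \cite[Proposition 4.9]{BC} this is shown when $\{\lambda_i\}_{i\in\N}$ is \emph{relatively uniformly separated}, which amounts to $\sup_{n\in\Z^d}\#\{i:\lambda_i\in n+Q\}<+\infty$. That hypothesis can thus be dropped.

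\subsection{A related question.}\label{sec:question}

Question 4 of \cite{BC} asks for which relatively uniformly separated sequences Theorem \ref{thm:big} holds without passing to a subsequence. (Relative uniform separation is necessary, by \cite[Corollary 3.6]{BC}.) The square summability in \eqref{eq:small} shows that it holds for all of them. Here we use two more classical facts. One is the Hausdorff--Young inequality: for $p\ge2$, the $\ell_p$ norm of the Fourier coefficients of a function on $\mathbb{T}^d$ is at most its $L_{p'}$ norm. The other is that, if $s_j\in\N$, $s_{j+1}\ge2s_j$ and $2\le r<+\infty$, then $\|\sum_jc_je^{2\pi\mathrm{i}s_j\xi}\|_{L_r[0,1]}\le C_r\|c\|_{\ell_2}$ \cite[Chapter V, Theorem 8.20]{Z}.

\begin{proposition}
If $2<p<+\infty$ and $\{\lambda_i\}_{i\in\N}\subseteq\R^d$ is relatively uniformly separated, then $L_p(\R^d)$ has an unconditional Schauder frame $\{T_{\lambda_i}f,H_i'\}_{i\in\N}$ with $\{H_i'\}_{i\in\N}$ seminormalized.
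\end{proposition}

\begin{proof}
The sequence is unbounded. After permuting and reflecting coordinates, we may assume that its first coordinates are not bounded below. Let $y_i\in\Z^d$ be such that $\lambda_i\in y_i+Q$. In the proof of Theorem \ref{thm:big}, write $Q_j=q_j+Q$ and $z_j=q_j-y_{m_j}$. Choose the $m_j$ so that, in addition, the first coordinates of the $z_j$ are positive and at least double at each step. Let $f$ and $F_j'$ be the resulting generator and functionals.

For finitely supported $a$, define $\alpha,\gamma$ on $\Z^d$ by $\alpha(n)=\sum_{i:\,y_i=n}|a_i|$, $\gamma(z_j)=\|u_j\|_p$, and $\gamma=0$ elsewhere. Separation gives $\|\alpha\|_{\ell_2}\le C\|a\|_{\ell_2}$, with $C$ independent of $a$. The function $T_{\lambda_i-\mu_j}u_j$ vanishes outside $y_i+z_j+(-1,2)^d$. Grouping terms by the value of $y_i+z_j$, and then using the Hausdorff--Young and H\"older inequalities with $\frac1r=\frac12-\frac1p$, we get
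$$
\Big\|\sum_ia_iT_{\lambda_i}f\Big\|_p\le3^d\|\alpha*\gamma\|_{\ell_p}\le3^d\|\widehat\alpha\,\widehat\gamma\|_{L_{p'}(\mathbb{T}^d)}\le3^d\|\alpha\|_{\ell_2}\|\widehat\gamma\|_{L_r(\mathbb{T}^d)}.
$$
The last factor is finite, by \eqref{eq:small} and the lacunary inequality in the first variable. So $\Phi(a)=\sum_ia_iT_{\lambda_i}f$ converges unconditionally for $a\in\ell_2$ and defines a bounded operator on $\ell_2$. Fix $0<\eta<\|\Phi\|^{-1}$. Put $G_{m_j}'=F_j'$, and $G_i'=\eta\rho_i$ for all other $i$. These functionals are seminormalized. By \eqref{eq:bessel}, the series $\sum_iG_i'(g)T_{\lambda_i}f$ converges unconditionally and differs from $g$ by at most $\eta\|\Phi\|\|g\|_p$ in norm. We conclude by \eqref{eq:exact}.
\end{proof}

\end{document}
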